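# THE SPECTRUM OF KERNEL RANDOM MATRICES WITH POLYNOMIALLY MANY OBSERVATIONS

Claude

*Autonomous unpublished manuscript*

We study $n\times n$ matrices with entries $f(X_i'X_j/p)$, where the $X_i$ are independent vectors with general covariance and effective dimension $p$, and $n=O(p^q)$ for an arbitrary real $q\ge1$.

We approximate these matrices in operator norm by a multiple of the identity plus an explicit polynomial kernel of degree $\lfloor\frac23\lfloor 2q\rfloor\rfloor$. This degree is optimal, as is our tail condition on the data. For $q=1$ we obtain El Karoui's linearization theorem under a necessary and sufficient tail condition, weaker than a finite fourth moment.

The degree $\lfloor q\rfloor$ conjectured for anisotropic data is therefore too small in general. We show that it is correct when the error is measured in relative terms, and that the Taylor polynomial of $f$ then serves as the approximation. We deduce limiting spectral distributions and the degree-$\lfloor q\rfloor$ barrier for kernel ridge regression.

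## 1. Introduction.

Let $X_1,\dots,X_n$ be i.i.d. vectors and let $M_{i,j}=f(X_i'X_j/p)$. When $n\asymp p$, Theorem 2.1 of El Karoui [11] shows that $M$ is close in operator norm to a linear combination of $11'$, the Gram matrix of the data and the identity. It assumes that $X_i=\Sigma^{1/2}Y_i$, where $Y_i$ has i.i.d. entries with $4+\varepsilon$ moments, and that $f$ is $C^3$ near $0$ and $C^1$ near $\operatorname{trace}(\Sigma)/p$. The hypotheses were weakened in [8] at the level of limiting spectral distributions. The normalization $f(X_i'X_j/\sqrt p)$ leads to a different theory [7, 10], which we do not consider.

Much later work concerns $n\asymp p^q$. For the uniform distribution on the sphere or the hypercube, the kernel can be diagonalized, and $M$ is approximated by a polynomial kernel of degree $\lfloor q\rfloor$ [12, 16, 17]. Less is known for general covariance. Donhauser, Wu and Yang [9] obtained degree $\lfloor2q\rfloor$. Pandit, Wang and Zhu [18] obtained degree $2$ for $q=2$, provided the entries of $Y_i$ have 90 bounded moments, the first eight of them Gaussian. Kaushik, Romberg and Muthukumar [13] reached degree $\lfloor4q/3\rfloor$ for Gaussian data. They showed that their Hermite expansion cannot give the conjectured degree $\lfloor q\rfloor$, and asked whether another decomposition can. Related results on regression include [15] for product measures and [19] for polynomial kernels with Gaussian data.

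We answer this question for every $q\ge1$. The data may come from the linear model above, with no moment matching, or may satisfy a concentration inequality, with no independence between coordinates. The answer depends on how the error is measured.

In operator norm, the optimal degree is $\lfloor\frac23\lfloor2q\rfloor\rfloor$ (Theorems 2.1 and 2.4). It equals $\lfloor q\rfloor$ only for $q\in[1,3/2)\cup[2,5/2)$, a set that contains the cases treated in [11] and [18]. In relative terms, the Taylor polynomial of degree $\ell$ suffices throughout the range $n=o(p^{\ell+1})$ (Theorem 2.2). For the linear model, both results require only $P(|Y_i(a)|>t)=o(t^{-2q-2})$, and this condition is necessary.

The proofs start from an entrywise Taylor expansion, as in [11]. We then expand tensor powers of the data in Appell polynomials. These are classical (see [2]) and also appear in recent work on log-concave measures [4]. They are not orthogonal, but they obey dimension-free moment bounds, which is all we need. Their Gram matrices are handled by decoupling, as in [21], Section 5.5.2, and [13], together with a theorem of Tikhomirov [20].

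Section 2 contains the theorems, an extension to distance kernels, two consequences and the counterexamples. Section 3 discusses what remains open. The probabilistic estimates are proved in the Appendix.

## 2. Spectrum of kernel random matrices.

Our strategy is to split each Hadamard power of the Gram matrix into components of different degrees. A component of high degree contributes a multiple of the identity. The remaining work is to control its interaction with the components of low degree.

### 2.1. Some results on matrices with independent rows.

*2.1.1. Three known theorems.* Let $Z$ be an $n\times N$ matrix whose rows are independent copies of a vector $\zeta$, and let $Q=\mathbf E\zeta\zeta'$.

**(R)** (Rudelson's inequality; [21], Theorem 5.48.) If $\|\zeta\|\le L$, then
$$\mathbf E\|Z\|_{\rm op}^2\le C\big(n\|Q\|_{\rm op}+L^2\log 2n\big).$$

**(T)** ([20], Theorem 1.) Suppose that $n=2N$, $\mathbf E\zeta=0$, $Q=\mathrm{Id}$, and $\mathbf E|u'\zeta|^r\le B$ for some $r>2$ and all unit vectors $u$. Then, with probability at least $1-1/N$,
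$$\|Z\|_{\rm op}^2\le C(r,B)\big(N+\max_i\|\zeta_i\|^2\big).$$

**(BZ)** ([3], Theorem 1.1.) Suppose that $n/N\to\rho\in(0,\infty)$, that $\|Q\|_{\rm op}$ is bounded, and that the spectral distribution of $Q$ tends to $H$. Suppose also that $\operatorname{var}(\zeta'A\zeta)=o(N^2)$ for all deterministic $A$ of bounded operator norm. Then the spectral distribution of $ZZ'/N$ converges to the law $F_{\rho,H}$ whose Stieltjes transform $w$ satisfies
$$-\frac1{w(z)}=z-\int\frac{t\,dH(t)}{1+\rho t w(z)}.$$

*2.1.2. Notation.* We fix a real $q\ge1$ and put $m=\lfloor2q\rfloor$. Limits are taken as $p\to\infty$, and constants $c,C>0$ do not depend on $p$. The $X_i$ are independent copies of a centered vector $X\in\mathbb R^d$ with covariance $\Sigma$. Both $d$ and the law of $X$ may depend on $p$. We write
$$S_{i,j}=X_i'X_j/p,\qquad \tau_p=\operatorname{trace}(\Sigma)/p,\qquad \psi_i=S_{i,i}-\tau_p,\qquad\Psi=\operatorname{diag}(\psi_i).$$
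The $k$th Hadamard power of $S$ is $S^{\circ k}$, with $S^{\circ0}=11'$. A prime denotes a transpose or adjoint, and $\preceq$ is the positive semidefinite order. For matrices, $o_P$ and $O_P$ refer to the operator norm.

For a tensor $U$, we denote its Euclidean norm by $\|U\|$ and its symmetrization by $\operatorname{Sym}U$. We put $\|U\|_{\rm inj}=\sup|\langle U,u_1\otimes\dots\otimes u_k\rangle|$, the supremum being over unit vectors.

*2.1.3. Appell tensors.* Let $\mu_k=\mathbf EX^{\otimes k}$. For $h\le m$, define symmetric tensors $A_h(x)$ by the following identity of power series in $t$, read up to order $m$:
$$\sum_h\frac{\langle A_h(x),t^{\otimes h}\rangle}{h!}=\frac{e^{t'x}}{\mathbf Ee^{t'X}}.\tag{1}$$
Thus $A_0=1$, $A_1=x$ and $A_2=x\otimes x-\Sigma$. In general $A_h$ is a polynomial of degree $h$, and $\mathbf EA_h(X)=0$ for $h\ge1$. Put
$$\phi_k(x)=\frac{x^{\otimes k}}{p^{k/2}},\qquad\xi_h(x)=\frac{A_h(x)}{p^{h/2}},\qquad \Lambda_{k,h}U=\binom kh\frac{\operatorname{Sym}(U\otimes\mu_{k-h})}{p^{(k-h)/2}},$$
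where $\Lambda_{k,h}$ acts on symmetric tensors of order $h$. Multiplying (1) by $\mathbf Ee^{t'X}$ gives
$$\phi_k=\xi_k+\sum_{h<k}\Lambda_{k,h}\xi_h.\tag{2}$$
The truncation of this expansion at degree $D$ is
$$\phi_k^D=\sum_{h\le\min(k,D)}\Lambda_{k,h}\xi_h .$$
Finally, $\Phi_k$ and $\Xi_h$ are the matrices with rows $\phi_k(X_i)$ and $\xi_h(X_i)$. In particular, $S^{\circ k}=\Phi_k\Phi_k'$.

### 2.2. Inner-product kernel matrices.

**THEOREM 2.1** (Approximation in operator norm). *Let $M_{i,j}=f(X_i'X_j/p)$. Assume that:*

(a) *$n=O(p^q)$.*

(b) *$\|\Sigma\|_{\rm op}$ is bounded, and $\tau_p$ has a finite limit $\tau$.*

(c) *One of the following holds.*

- (c1) *$X=\Sigma^{1/2}Y$, where the entries $Y(a)$ are independent with mean $0$ and variance $1$, and $\sup_{p,a}P(|Y(a)|>t)=o(t^{-2q-2})$ as $t\to\infty$.*
- (c2) *For some fixed $\beta>0$, every $1$-Lipschitz $F$ satisfies $P(|F(X)-\operatorname{med}F(X)|>t)\le Ce^{-ct^\beta}$ for all $t>0$.*

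(d) *$f$ is measurable and continuous at $\tau$, and $f(x)=\sum_{k=0}^mf_kx^k+o(|x|^{2q})$ as $x\to0$.*

*Put $D=\lfloor2m/3\rfloor$ and $\upsilon_h=f(\tau)-\sum_{k\le h}f_k\tau^k$, and define*
$$K_{i,j}=\sum_{k=0}^mf_k\,\big\langle\phi_k^D(X_i),\phi_k^D(X_j)\big\rangle+\upsilon_D\,\delta_{i,j}.$$
*Then $\|M-K\|_{\rm op}\to0$ in probability.*

We record some special cases.

- For $q=1$ we have $D=1$ and $\phi_2^1=\Sigma/p$. Hence
$$K=\big(f_0+f_2\operatorname{trace}(\Sigma^2)/p^2\big)11'+f_1S+\upsilon_1\mathrm{Id},$$
which is the matrix of [11], with $\tau_p$ replaced by its limit. The tail condition is $t^4P(|Y(a)|>t)\to0$. It suffices that $f$ be twice differentiable at $0$ and continuous at $\tau$.
- For $q=2$, the tail condition is $t^6P(|Y(a)|>t)\to0$. As shown in Section 2.2.1, $K$ may be replaced by
$$\big(f_0+f_3\mathbf ES_{1,2}^3+f_4\mathbf ES_{1,2}^4\big)11'+\Big(f_1+3f_3\frac{\operatorname{trace}(\Sigma^2)}{p^2}\Big)S+f_2S^{\circ2}+\upsilon_2\mathrm{Id}.\tag{3}$$
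- The ambient dimension $d$ is unrestricted. One may therefore normalize $\|\Sigma\|_{\rm op}=1$ and take $p=\operatorname{trace}(\Sigma)$, as in [13].
- If $d=p$ and $X$ is log-concave and satisfies (b), then $X/\sqrt{\log p}$ satisfies (c2), by the bound $C\log p$ on the Poincaré constant in [14]. Theorems 2.1–2.3 then apply with $p/\log p$ in place of $p$ in the conditions on $n$.

The eigenvalues of $M$ typically range from order $1$ to order $n$, so it is also natural to measure the error relative to the size of the matrix.

**THEOREM 2.2** (Relative approximation by the Taylor polynomial). *Assume* (a)–(d). *Let $\ell$ be an integer with $1\le\ell\le q$ and $n=o(p^{\ell+1})$; the choice $\ell=\lfloor q\rfloor$ is always allowed. Put*
$$T=\sum_{k=0}^\ell f_kS^{\circ k}+\upsilon_\ell\,\mathrm{Id},\qquad R=\sum_{k=0}^\ell S^{\circ k}+\mathrm{Id}.$$
*Then for every $\eta>0$, with probability tending to $1$,*
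$$-\eta R\preceq M-T\preceq\eta R.\tag{4}$$

If $f_0,\dots,f_\ell$ and $\upsilon_\ell$ are positive, this says that $(1-o_P(1))T\preceq M\preceq(1+o_P(1))T$. The ratio of the $i$th eigenvalues of $M$ and $T$ then tends to $1$, uniformly in $1\le i\le n$.

Without any sign condition, we may compress (4) to the kernel of $R-\mathrm{Id}$. This shows that $M-\upsilon_\ell\mathrm{Id}$ is within $o_P(1)$ of a matrix of rank at most $2\binom{d+\ell}\ell$.

Both proofs rely on Lemmas A.1 and A.3. The first of these provides an event $G$, with $P(G^c)=o(p^{-q})$, on which an observation behaves well. By (a), its copies $G_1,\dots,G_n$ all occur with probability tending to $1$. Part (i) of that lemma also gives
$$\|\Lambda_{k,h}\|_{\rm op}^2\le Cp^{-\lceil(k-h)/2\rceil}.\tag{5}$$

**PROOF OF THEOREM 2.1.** Note that $D$ is the largest integer with $\lceil3D/2\rceil\le2q$, and that $\lfloor q\rfloor\le D<m$. We use Lemma A.3 with $\ell=\lfloor q\rfloor$.

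• *Control of the remainder.* Let $\omega(x)=f(x)-\sum_{k\le m}f_kx^k$. The operator norm of a symmetric matrix is at most its largest absolute row sum. By (d) and Lemma A.3(i), the off-diagonal part of $(\omega(S_{i,j}))$ is therefore $o_P(1)$. Its diagonal part is $\omega(\tau)\mathrm{Id}+o_P(1)$, by continuity at $\tau$. Hence
$$M=\sum_{k\le m}f_kS^{\circ k}+\upsilon_m\mathrm{Id}+o_P(1).\tag{6}$$

• *Control of the high-degree terms.* For $k\le D$ we have $\phi_k^D=\phi_k$. Fix $D<k\le m$ and write $\Phi_k=L+W$, where
$$L=\sum_{\nu\le D}\Xi_\nu\Lambda_{k,\nu}',\qquad W=\sum_{D<h\le k}\Xi_h\Lambda_{k,h}'.$$
By (6), it suffices to prove that $S^{\circ k}=LL'+\tau^k\mathrm{Id}+o_P(1)$. Lemma A.3(iii) and (5) give $W=\Xi_k+o_P(1)$ and $WW'=\tau^k\mathrm{Id}+o_P(1)$. It remains to show that
$$\Xi_h\Lambda_{k,h}'\Lambda_{k,\nu}\Xi_\nu'=o_P(1)\qquad\text{for }\nu\le D<h\le k.\tag{7}$$
If $\nu>q$, then $\Xi_h$ and $\Xi_\nu$ are both $O_P(1)$, and (7) follows from (5) because $\nu<k$.

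• *Control of the cross terms.* Suppose now that $\nu\le q$. We need two facts about the injective norm. First, $\Lambda_{k,h}'$ is $\binom kh$ times the contraction with $\mathbf E(X/\sqrt p)^{\otimes(k-h)}$. By Lemma A.1(i), every map of this form increases $\|\cdot\|_{\rm inj}$ by at most a constant factor. Second, induction on $h$ in (2) then gives
$$|\langle U,\xi_h(X)\rangle|\le C\|U\|_{\rm inj}\qquad\text{on }G.\tag{8}$$

Put $\zeta=\Lambda_{k,\nu}'\Lambda_{k,h}\xi_h(X)1_G$. For a symmetric tensor $V$ of order $\nu$ and norm $1$, we have $\langle V,\zeta\rangle=\langle U,\xi_h(X)\rangle1_G$, where $U=\Lambda_{k,h}'\Lambda_{k,\nu}V$. Hölder's inequality and Lemma A.1(i) give $\|\mu_{k-\nu}\|_{\rm inj}\le C$. Together with (5), this yields
$$\|U\|^2\le Cp^{-\lceil(k-\nu)/2\rceil},\qquad\|U\|_{\rm inj}^2\le Cp^{\nu-k}.$$
From (8) and Lemma A.1(v), we obtain
$$\|\zeta\|^2\le Cp^{\nu-k},\qquad\|\mathbf E\zeta\zeta'\|_{\rm op}\le C\big(p^{-h-\lceil(k-\nu)/2\rceil}+p^{\varepsilon-q+\nu-k}\big),$$
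where $\varepsilon=(\lfloor q\rfloor+1-q)/4$.

Apply (R) to $\zeta$, and use $\|\Xi_\nu\|_{\rm op}^2=O_P(p^{q-\nu})$ from Lemma A.3(ii). The squared norm of the matrix in (7) is then
$$O_P\big(p^{2q-h-\lceil(k+\nu)/2\rceil}+p^{q+\varepsilon-k}+p^{q-k}\log p\big).$$
Here $h+\lceil(k+\nu)/2\rceil\ge\lceil3(D+1)/2\rceil>2q$ and $k\ge\lfloor q\rfloor+1>q+\varepsilon$. All three terms tend to $0$. □

**PROOF OF THEOREM 2.2.** For $v\in\mathbb R^n$, put
$$\|v\|_R^2=v'Rv=\|v\|^2+\sum_{k\le\ell}\|\Phi_k'v\|^2.$$
The estimates below are uniform in $v$. By (2) and (5),
$$\|\Phi_k'v-\Xi_k'v\|\le Cp^{-1/2}\sum_{h<k}\|\Xi_h'v\|.\tag{9}$$
Induction gives
$$\|\Xi_h'v\|\le C\sum_{k\le h}\|\Phi_k'v\|,\tag{10}$$
so $\|\Xi_h'v\|\le C\|v\|_R$ for $h\le\ell$. For $\ell<h\le m$, Lemma A.3(iii) gives $\|\Xi_h'v\|^2=(\tau^h+o_P(1))\|v\|^2$.

The right side of (9) is therefore $O_P(p^{-1/2})\|v\|_R$, and
$$v'S^{\circ k}v=\|\Phi_k'v\|^2=\tau^k\|v\|^2+o_P(1)\|v\|_R^2,\qquad\ell<k\le m.\tag{11}$$
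Substituting this into (6) proves (4). □

*2.2.1. A note on the quadratic regime.* We verify (3). Here $m=4$ and $D=2$. By (5) and Lemma A.3(ii), $\Xi_0\Lambda_{4,0}'=O_P(1)$, while $\Xi_\nu\Lambda_{4,\nu}'=o_P(1)$ for $\nu=1,2$. Since $\|\mu_k\|^2/p^k=\mathbf ES_{1,2}^k$, the term $k=4$ of $K$ is $f_4\mathbf ES_{1,2}^4\,11'+o_P(1)$.

For $k=3$, put $b=\mathbf E[(X'\Sigma X)X]$. Then
$$p^3\langle\phi_3^2(x),\phi_3^2(y)\rangle=\|\mu_3\|^2+3\operatorname{trace}(\Sigma^2)x'y+3b'(x+y)+6x'\Sigma^2y.$$
We have $\|b\|^2\le C\operatorname{var}(X'\Sigma X)\le Cp$, by the bounded fourth moments under (c1) and by (17) under (c2). The data matrix $\sqrt p\,\Xi_1$ is $O_P(p)$. After division by $p^3$, the last two terms therefore contribute $O_P(p^{-1/2})$.

### 2.3. Distance kernels and other rotation-invariant kernels.

Theorem 2.2 extends to kernels that also depend on the norms of the observations, provided $\psi_i$ is counted as a variable of degree one. The choice $g(u,w,x)=f(u+w-2x)$ below gives the matrix with entries $f(\|X_i-X_j\|^2/p)$.

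**THEOREM 2.3.** *Assume* (a)–(c), *and let $\ell$ be as in Theorem 2.2. Let $M_{i,j}=g(S_{i,i},S_{j,j},S_{i,j})$, where $g$ is measurable, symmetric in its first two arguments and $C^\infty$ near $(\tau,\tau,0)$. Suppose that $u\mapsto g(u,u,u)$ is continuous at $\tau$. Let $g_{a,b,k}$ be the Taylor coefficients of $g$ at $(\tau_p,\tau_p,0)$. Then* (4) *holds with*
$$T=\sum_{k\le\ell}\ \sum_{a,b\le\ell-k}g_{a,b,k}\Psi^aS^{\circ k}\Psi^b+\Big(g(\tau,\tau,\tau)-\sum_{k\le\ell}g_{0,0,k}\tau^k\Big)\mathrm{Id},$$
$$R=\sum_{a+k\le\ell}\Psi^aS^{\circ k}\Psi^a+\mathrm{Id}.$$

**PROOF.** Near the origin, write
$$g(\tau_p+u,\tau_p+w,x)=\sum_{k\le m}g_k(u,w)x^k+O(|x|^{m+1}).$$
As in (6),
$$M=\sum_{k\le m}\big(g_k(\psi_i,\psi_j)S_{i,j}^k\big)_{i,j}+\Big(g(\tau,\tau,\tau)-\sum_{k\le m}g_{0,0,k}\tau^k\Big)\mathrm{Id}+o_P(1).$$

• *Separation of variables.* Multiply $g_k$ by a smooth cutoff and expand in a Fourier series. On a fixed neighborhood of the origin, this gives $g_k(u,w)=\sum_e\chi_e(u)\tilde\chi_e(w)$ with $\sum_e\|\chi_e\|_{C^{\ell+1}}\|\tilde\chi_e\|_{C^{\ell+1}}\le C$. With probability tending to $1$, the quadratic form of the $k$th matrix above is therefore
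$$\sum_e\big\langle\Phi_k'\chi_e(\Psi)v,\ \Phi_k'\tilde\chi_e(\Psi)v\big\rangle.\tag{12}$$

• *Control of one factor.* The following estimates are uniform in $v$ and in $\chi$ with $\|\chi\|_{C^{\ell+1}}\le1$. Let $\chi^{[a]}$ be the Taylor polynomial of $\chi$ of degree $a$ at $0$, and let $\|v\|_R^2=v'Rv$. Lemma A.3 gives, up to errors of norm $o_P(1)\|v\|$,
$$\Xi_h'\chi(\Psi)v=\begin{cases}\Xi_h'\chi^{[\ell-h]}(\Psi)v,&h\le\ell,\\ \chi(0)\,\Xi_h'v,&\ell<h\le m.\end{cases}$$
By (10), $\|\Xi_h'\Psi^av\|\le C\|v\|_R$ whenever $a+h\le\ell$. All these vectors therefore have norm $O_P(1)\|v\|_R$.

Now apply (9) to $\chi(\Psi)v$ and, when $k\le\ell$, to $\chi^{[\ell-k]}(\Psi)v$. Up to errors of norm $o_P(1)\|v\|_R$, we obtain
$$\Phi_k'\chi(\Psi)v=\begin{cases}\Phi_k'\chi^{[\ell-k]}(\Psi)v,&k\le\ell,\\ \chi(0)\,\Xi_k'v,&\ell<k\le m.\end{cases}$$

• *Final step.* Insert this into (12). Up to $o_P(1)\|v\|_R^2$, the result is $\sum_{a,b\le\ell-k}g_{a,b,k}v'\Psi^aS^{\circ k}\Psi^bv$ for $k\le\ell$, and $g_{0,0,k}\tau^k\|v\|^2$ for $k>\ell$. Summing over $k$ finishes the proof. □

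### 2.4. Some consequences of the theorems.

We first identify the limiting spectral distribution at integer exponents. This was done in [11] for $\ell=1$, in [17] for the sphere and hypercube, and in [18] for $\ell=2$ with diagonal $\Sigma$ and moment matching. For tensor powers of isotropic vectors, see [5, 6, 22].

**COROLLARY 2.1.** *Assume* (a)–(d), *with $q=\ell$ an integer and $d=p$. Put $N=\binom{p+\ell-1}\ell$. Suppose that $n/N\to\rho\in(0,\infty)$ and that the spectral distribution of $\Sigma$ tends to $H$. Let $H_\ell$ be the law of a product of $\ell$ independent variables with law $H$. Then the spectral distribution of $M$ converges weakly, in probability, to the image of $F_{\rho,H_\ell}$ under $x\mapsto\upsilon_\ell+f_\ell x$.*

**PROOF.** On $\bigcap_{k<\ell}\ker\Phi_k'$, which has codimension $o(n)$, we have $\Phi_\ell'v=\Xi_\ell'v$ by (9) and (10). Moreover, $\Xi_\ell=O_P(1)$. By Theorem 2.2, the compression of $M-\upsilon_\ell\mathrm{Id}-f_\ell\Xi_\ell\Xi_\ell'$ to this subspace is $o_P(1)$. By interlacing, it suffices to verify the hypotheses of (BZ) for $\zeta=\sqrt N\xi_\ell(X)1_G$.

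Let $A$ be a symmetric operator of norm at most $1$ on the $N$-dimensional space of symmetric $\ell$-tensors. Viewed as a tensor of order $2\ell$, it has Euclidean norm at most $\sqrt N$. Expand $\langle\phi_\ell,A\phi_\ell\rangle=\langle A,\phi_{2\ell}\rangle$ using (2). By (5) and Lemma A.1(iv), the term of index $h\ge1$ has second moment on $G$ at most $Cp^{\lfloor h/2\rfloor-\min(h,s/2)}$. This tends to $0$, because $s/2>\ell$.

The term $h=0$ is $p^{-\ell}\langle A,\mu_{2\ell}\rangle$. Expand $\mu_{2\ell}$ in cumulants, as a sum over partitions without singletons. There are three kinds of terms.

- A partition with fewer than $\ell$ blocks contributes $O(p^{-1/2})$, by Lemma A.1(i).
- A pairing that joins two of the first $\ell$ indices defines an operator of rank at most $p^{\ell-2}$ and Frobenius norm $O(p^{\ell/2})$. Its trace norm is $O(p^{\ell-1})$, so it contributes $O(1/p)$.
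- The remaining $\ell!$ pairings each contribute $p^{-\ell}\operatorname{trace}(A\Sigma^{\otimes\ell})$.

On $G$ we have $\|\xi_\ell-\phi_\ell\|\le Cp^{-1/2}$, by (2) and (5). Since $N\sim p^\ell/\ell!$, it follows that
$$N^{-1}\big(\zeta'A\zeta-\operatorname{trace}(A\Sigma^{\otimes\ell})\big)\to0\quad\text{in }L^2,\text{ uniformly in }A.$$
This gives the variance condition. Taking expectations shows that $\mathbf E\zeta\zeta'$ differs by $o(N)$ in trace norm from the restriction of $\Sigma^{\otimes\ell}$ to symmetric tensors. The eigenvalues of that restriction are the products of $\ell$ eigenvalues of $\Sigma$, indexed by multisets, so their distribution tends to $H_\ell$. Finally, $\|\mathbf E\zeta\zeta'\|_{\rm op}\le C$ by Lemma A.1(iv). □

The next corollary shows that kernel ridge regression predicts like a polynomial of degree $\lfloor q\rfloor$. The barriers in [9] and [13] have degrees $\lfloor2q\rfloor$ and $\lfloor4q/3\rfloor$.

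**COROLLARY 2.2.** *In the setting of Theorem 2.2, suppose that $f_0,\dots,f_\ell>0$, and let $\lambda\ge0$ satisfy $\lambda+\upsilon_\ell\ge c$. For responses $y\in\mathbb R^n$ with $\|y\|^2=O_P(n)$, put*
$$\alpha=(M+\lambda\,\mathrm{Id})^{-1}y,\qquad\hat y(x)=\sum_i\alpha_if(X_i'x/p).$$
*There is a polynomial $\pi$ of degree at most $\ell$, depending on the training data, such that $\hat y(X)-\pi(X)\to0$ in probability for an independent test point $X$.*

**PROOF.** By (4), $M+\lambda\,\mathrm{Id}\succeq cR$ with probability tending to $1$. On this event $\|\alpha\|_R^2\le C\alpha'y$, so $\|\alpha\|_R=O_P(\sqrt n)$. By (11), $\|\Phi_k'\alpha\|=O_P(\sqrt n)$ for every $k\le m$.

Take $\pi=\sum_{k\le m}f_k\langle\Phi_k'\alpha,\phi_k^\ell\rangle$. Then
$$\hat y(X)-\pi(X)=\sum_{\ell<h\le k\le m}f_k\langle\Lambda_{k,h}'\Phi_k'\alpha,\xi_h(X)\rangle+\sum_i\alpha_i\,\omega(X_i'X/p).$$
Condition on the training data. By Lemma A.1(iv), the first sum has second moment on $G$ equal to $O_P(np^{-\ell-1}+np^{-s/2})=o_P(1)$. By Lemma A.3(i), applied to $n+1$ points, the second sum is $o_P(1)\sum_i|\alpha_i||X_i'X/p|^{2q}$. This last sum has conditional mean $O_P(p^{-q}\sqrt n\|\alpha\|)=O_P(1)$. □

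### 2.5. Sharpness.

**THEOREM 2.4.** *Let $d=p$ and $\Sigma=\mathrm{Id}$. In parts 1–3, let $n=\lfloor p^q\rfloor$ and $\ell=\lfloor q\rfloor$.*

1. (Degree.) *Let $X$ be Gaussian and $f(x)=x^D$. Let $P_p(x,y)$ be any deterministic polynomial of degree less than $D$ in each of $x$ and $y$, and let $\Delta$ be any diagonal matrix. Then $\|M-(P_p(X_i,X_j))-\Delta\|_{\rm op}$ does not tend to $0$ in probability.*
2. (Tails.) *Let the entries of $X$ be i.i.d. with a fixed law of mean $0$ and variance $1$ that violates the tail condition in* (c1). *Then* (4) *fails for $f(x)=x^{\ell+1}$. If the law has $m$ moments, so that $K$ is defined, the conclusion of Theorem 2.1 fails for $f(x)=x^{D+1}$.*
3. (Regularity.) *Theorems 2.1 and 2.2 both fail if $o(|x|^{2q})$ is replaced by $O(|x|^{2q})$ in* (d).
4. (Sample size.) *If $X$ is Gaussian, $f(x)=x^{\ell+1}$ and $n/p^{\ell+1}$ has a finite positive limit, then* (4) *fails.*

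**PROOF.** *Proof of statement 1.* Let $\chi(x)=1$ if $D$ is even, and $\chi(x)=x(1)$ if $D$ is odd. Put $U=\mathbf E[\chi(X)X^{\otimes D}]$. Then $\|U\|^2$ equals $\mathbf E(X_1'X_2)^D$ in the even case and $p^{-1}\mathbf E(X_1'X_2)^{D+1}$ in the odd case. In both cases $\|U\|^2\asymp p^{\lfloor D/2\rfloor}$.

For Gaussian data, $A_D$ is the Hermite tensor. Hence $\varphi=\langle U,A_D\rangle/(\sqrt{D!}\,\|U\|)$ has unit $L^2$ norm and is orthogonal to all polynomials of degree less than $D$. Therefore
$$\mathbf E\big[\varphi(X_1)\big(S_{1,2}^D-P_p(X_1,X_2)\big)\chi(X_2)\big]=\sqrt{D!}\,p^{-D}\|U\|\asymp p^{-\lceil3D/2\rceil/2}\ge p^{-q}.$$
It follows that
$$W=\sum_{i\le n/2<j}\varphi(X_i)\big(M_{i,j}-P_p(X_i,X_j)\big)\chi(X_j)$$
has mean at least $cn$. It is a Gaussian polynomial of bounded degree, so $\mathbf EW^4\le C(\mathbf EW^2)^2$ by hypercontractivity. The Paley–Zygmund inequality gives $P(|W|\ge cn)\ge c$. But $W$ is the bilinear form of the error matrix on two vectors with disjoint supports and norms $O_P(\sqrt n)$.

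*Proof of statement 2.* Along a subsequence, $P(|X(1)|>\sqrt p)\ge cp^{-q-1}$. With probability at least $cp^{-q}$, one of the first $\lfloor p/4\rfloor$ entries of $X$ exceeds $\sqrt p$ in absolute value. Independently, the squares of the other entries sum to at least $p/2$ with probability tending to $1$. So, with probability bounded below, $S_{i,i}\ge3/2$ for some $i$.

For this $i$, the first kernel satisfies $(M-T)_{i,i}=S_{i,i}^{\ell+1}-1\ge R_{i,i}/4$. For the second kernel we use (2) and (5), the proof of which needs only $m$ moments. For large $p$ they give
$$(M-K)_{i,i}\ge S_{i,i}^{D+1}-1-Cp^{-1}(1+S_{i,i})^D\ge1/4.$$

*Proof of statement 3.* Let $X$ be uniform on $\{-1,1\}^p$, with $p$ running through the odd primes. For each such $p$ and each odd $k$ with $|k|<p/2$, put
$$f(k/p)=(-1)^{(p-k)/2}|k/p|^{2q}.$$
These rationals are all distinct. Put $f=0$ elsewhere. Then $f=O(|x|^{2q})$, with all $f_k=0$ and $K=T=0$.

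Let $v_i$ be the product of the entries of $X_i$. With probability tending to $1$, $M_{i,j}=v_iv_j|S_{i,j}|^{2q}$ for all $i\ne j$. The variables $S_{i,j}$, $i<j$, are pairwise independent, so Chebyshev's inequality gives $v'Mv\ge cn$ with probability tending to $1$. On the other hand, $\|v\|^2=n$, and $\mathbf Ev'Rv=(\ell+2)n$ for $p>\ell$.

*Proof of statement 4.* Here $R-\mathrm{Id}$ has rank $o(n)$, so (4) would force the limiting spectral distribution of $M$ to be a point mass. By Corollary 2.1, applied with $\ell+1$, the limit is a nondegenerate Marčenko–Pastur law. □

## 3. Conclusions.

With $n\asymp p^q$ observations from the models considered here, a smooth inner-product kernel behaves like its Taylor polynomial of degree $\lfloor q\rfloor$ plus a ridge term. Approximation in operator norm is more demanding. A component of degree greater than $\lfloor q\rfloor$, such as a power of $\|x\|^2/p-\tau_p$, can interact with a component of degree $0$ or $1$. This interaction is large in absolute terms but small relative to the eigenvalues it perturbs. It is absent on the sphere and the hypercube, where the norm is constant.

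Some questions remain open. Our statements hold in probability and do not give rates. The function in part 3 of Theorem 2.4 is discontinuous away from $0$, so it does not decide whether Theorem 2.2 holds for every $f$ that is $C^{\ell+1}$ near $0$. We have also not optimized the smoothness assumption in Theorem 2.3.

## APPENDIX

### (A) Moment estimates.

Put $\varepsilon=(\lfloor q\rfloor+1-q)/4$ and $s=2q+2-2\varepsilon$, so that $2q+3/2\le s<2q+2$. Let $\psi=\|X\|^2/p-\tau_p$, and let $\kappa_k$ be the cumulant tensors of $X$.

**LEMMA A.1.** *Assume* (b) *and* (c). *There is an event $G$, determined by $Y$ under* (c1) *and by $X$ under* (c2), *such that $P(G^c)=o(p^{-q})$ and the following hold.*

(i) *$\|u'X\|_{L^s}\le C\|u\|$ and $\mathbf E\|X\|^s\le Cp^{s/2}$. For $1\le k\le m$, $\|\kappa_k\|^2\le Cp$ and $\|\mu_k\|^2\le Cp^{\lfloor k/2\rfloor}$.*

(ii) *$\sup_G|\psi|\to0$, and $\mathbf E|\psi|^t1_G\le Cp^{-t/2}+o(p^{-q})$ for each fixed $t>2$.*

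(iii) *For some $\delta>0$, $P(\{|S_{1,2}|>p^{-\delta}\}\cap G_1\cap G_2)=o(p^{-2q})$.*

*Moreover, let $U$ be a symmetric tensor of order $h$, where $1\le h\le m$. Then:*

(iv) *$\|\langle U,\xi_h(X)\rangle1_G\|_{L^r}^2\le Cp^{-\min(h,s/r)}\|U\|^2$ for $2\le r\le s$.*

(v) *$\|\langle U,\xi_h(X)\rangle1_G\|_{L^2}^2\le C\big(p^{-h}\|U\|^2+p^{\varepsilon-q}\|U\|_{\rm inj}^2\big)$.*

**PROOF.** The bound on $\mu_k$ follows from that on the cumulants, because a partition without singletons has at most $\lfloor k/2\rfloor$ blocks.

We will find an event $G_0$, with $P(G_0^c)=o(p^{-q})$, for which (iii)–(v) hold and
$$\mathbf E\min(|\psi|,1)^t1_{G_0}\le Cp^{-t/2}+o(p^{-q}),\qquad t>2.\tag{13}$$
By Markov's inequality with $t=2q+1$, we can then take $G=G_0\cap\{|\psi|\le\eta_p\}$, where $\eta_p\to0$ slowly enough.

***Case (c1).*** Write $Y_a=Y(a)$ and $X=\sum_aY_aw_a$, where the $w_a$ are the columns of $\Sigma^{1/2}$. Put $\sigma_a=\|w_a\|^2$, discarding zero columns. Then $\sigma_a\le C$, $\sum_a\sigma_a\le Cp$ and $\mathbf E|Y_a|^s\le C$.

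We use two classical inequalities, valid for $r,t\ge2$. Burkholder's inequality, followed by Minkowski's, gives for martingale differences $d_a$
$$\Big\|\sum_ad_a\Big\|_{L^r}^2\le C\sum_a\|d_a\|_{L^r}^2.\tag{14}$$
Rosenthal's inequality gives for independent $V_a$
$$\mathbf E\Big|\sum_a(V_a-\mathbf EV_a)\Big|^t\le C\Big(\sum_a\mathbf EV_a^2\Big)^{t/2}+C\sum_a\mathbf E|V_a|^t.\tag{15}$$

• *Proof of (i).* By (14), $\|u'X\|_{L^s}^2\le Cu'\Sigma u$. Summing over coordinate vectors bounds the $L^{s/2}$ norm of $\|X\|^2$ by $Cp$.

For $k\geq 1$, put $v_{k,a}=\sigma_a^{-(k-1)/2}w_a^{\otimes k}$. The Gram matrix of $(v_{k,a})_a$ is the Hadamard product of $\Sigma$ with a correlation matrix. By Schur's inequality, its operator norm is at most $\|\Sigma\|_{\rm op}$. Since $\kappa_k=\sum_a\kappa_k(Y_a)\sigma_a^{(k-1)/2}v_{k,a}$, we get $\|\kappa_k\|^2\le C\sum_a\sigma_a^{k-1}\le Cp$ for $k\ge2$. Also $\kappa_1=0$.

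• *Truncation.* Put $B_a=\sqrt{p/\sigma_a}$ and $\bar Y_a=Y_a1_{|Y_a|\le B_a}$, and let $G_0=\{|Y_a|\le B_a\text{ for all }a\}$. We have $\min_aB_a\to\infty$ and $\sum_aB_a^{-2t}\le Cp^{1-t}$ for $t\ge1$. The tail condition therefore gives $P(G_0^c)=o(p^{-q})$.

• *Proof of (13).* With $V_a=(\bar Y_a/B_a)^2$, we have on $G_0$
$$\psi=\frac1p\sum_{a\ne b}\Sigma_{a,b}Y_aY_b+\sum_a(V_a-\mathbf EV_a)-\sum_aB_a^{-2}\,\mathbf EY_a^21_{|Y_a|>B_a}.$$
The last sum is at most $C\sum_aB_a^{-3}\le Cp^{-1/2}$. The first term has $L^s$ norm at most $Cp^{-1/2}$, by two applications of (14). It contributes at most $Cp^{-\min(t,s)/2}$ to (13).

For the middle term, integrating the tail bound gives, for $t\ge2$,
$$\sum_a\mathbf EV_a^t=\begin{cases}O(p^{1-t}),&t<q+1,\\O(p^{-q}\log p),&t=q+1,\\o(p^{-q}),&t>q+1.\end{cases}$$
For $t>2$, each of these is bounded by the right side of (13). So is $(\sum_a\mathbf EV_a^2)^{t/2}$: it is $O(p^{-t/2})$ if $q>1$, and $O((\log p/p)^{t/2})=o(1/p)$ if $q=1$. Now apply (15).

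• *Proof of (iii).* Condition on the first observation, and assume that $\|X_1\|^2\le Cp$, as is the case on $G_1$. Put $c_a=w_a'X_1/p$. Then $\sum_ac_a^2\le C/p$ and $|c_a|B_a\le C$. On $G_2$ we have $S_{1,2}=\sum_ac_a\bar Y_a$, where the $\bar Y_a$ belong to the second observation.

Since $|\mathbf E\bar Y_a|\le1/B_a$, this sum has mean $O(p^{-1/2})$, by Cauchy–Schwarz. Take $t=4q+1\ge s$. By (15), its conditional $t$th absolute moment is at most $Cp^{-t/2}+C\sum_a|c_a|^s$. By (i),
$$\mathbf E\sum_a|c_a|^s\le Cp^{-s}\sum_a\sigma_a^{s/2}\le Cp^{1-s}.$$
Hence $\mathbf E|S_{1,2}|^t1_{G_1\cap G_2}\le Cp^{-2q-1/2}$. Markov's inequality gives (iii) with $\delta=1/(4t)$.

• *Proof of (iv) and (v).* Let $A_{k,a}$ be the Appell polynomials of the scalar variable $Y_a$. For $1\le k\le m$, put
$$Z_{k,a}=\sigma_a^{(k-1)/2}p^{-k/2}A_{k,a}(Y_a)1_{|Y_a|\le B_a}.$$
Since $|A_{k,a}(y)|\le C(1+|y|^k)$ and $s/r\ge1$,
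$$\|Z_{k,a}\|_{L^r}\le C\sigma_a^{(k-1)/2}p^{-k/2}B_a^{(k-s/r)_+}\le Cp^{-\min(k,s/r)/2}.$$
Since $\mathbf EA_{k,a}(Y_a)=0$ and $\mathbf E|Y_a|^{2q+1}\le C$,
$$|\mathbf EZ_{k,a}|\le C\sigma_a^{(k-1)/2}p^{-k/2}B_a^{k-2q-1}=C\sigma_a^qp^{-q-1/2}.$$
Thus $\sum_a(\mathbf EZ_{k,a})^2\le Cp^{-2q}\le Cp^{-s/r}$.

Suppose that $V_a$ depends only on $Y_1,\dots,Y_{a-1}$. Applying (14) to the centered variables and Cauchy–Schwarz to the means, we obtain
$$\Big\|\sum_aV_aZ_{k,a}\Big\|_{L^r}^2\le Cp^{-\min(k,s/r)}\sum_a\|V_a\|_{L^r}^2.\tag{16}$$

The generating function (1) factors over $a$. Therefore, on $G_0$, $\langle U,\xi_h(X)\rangle$ is a linear combination, with multinomial coefficients, of the sums
$$W=\sum_{a_1<\dots<a_b}u_{a_1,\dots,a_b}\prod_{i=1}^bZ_{k_i,a_i},\qquad u_{a_1,\dots,a_b}=\langle U,v_{k_1,a_1}\otimes\dots\otimes v_{k_b,a_b}\rangle.$$
There is one such sum for each way of writing $h=k_1+\dots+k_b$ with all $k_i\ge1$. Applying (16) $b$ times gives
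$$\|W\|_{L^r}^2\le Cp^{-\sum_i\min(k_i,s/r)}\sum u_{a_1,\dots,a_b}^2.$$

The last sum is at most $C\|U\|^2$, by the bound on the Gram matrices of the $v_{k,a}$. Since $\sum_i\min(k_i,s/r)\ge\min(h,s/r)$, this proves (iv).

The same sum is also at most $\|U\|_{\rm inj}^2(\sum_a\sigma_a)^b\le Cp^b\|U\|_{\rm inj}^2$. For (v), take $r=2$. If all $k_i\le s/2$, the first bound gives $Cp^{-h}\|U\|^2$. Otherwise, the second bound gives
$$Cp^{-s/2-(b-1)+b}\|U\|_{\rm inj}^2=Cp^{\varepsilon-q}\|U\|_{\rm inj}^2.$$

***Case (c2).*** Let $G_0$ be the whole space. Every $1$-Lipschitz $F$ satisfies $\|F(X)-\mathbf EF(X)\|_{L^t}\le C_t$ for all $t$. Applied to linear functions and to the norm, this gives the first two bounds in (i). It also gives $\|\psi\|_{L^t}+\|S_{1,2}\|_{L^t}\le C_tp^{-1/2}$, and hence (13) and (iii).

Statements (iv) and (v) follow from
$$\|\langle U,A_h(X)\rangle\|_{L^r}\le C_{r,h}\|U\|,\qquad r\ge2.\tag{17}$$
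We prove this by induction on $h$, the case $h=0$ being trivial. For related bounds under Sobolev-type inequalities, see [1].

Put $F=\langle U,A_h\rangle$ and $\Gamma=\sum_{\nu=1}^h\|\nabla^\nu F\|$. By (1), $\nabla^\nu F$ is $h!/(h-\nu)!$ times the contraction of $U$ with $A_{h-\nu}$. The induction hypothesis, applied to each entry, gives $\mathbf E\Gamma(X)\le C\|U\|$. The closed set
$$E=\{x:\Gamma(x)\le4\mathbf E\Gamma(X),\ F(x)\le\operatorname{med}F(X)\}$$
has probability at least $1/4$. By (c2), $\operatorname{dist}(X,E)$ therefore has bounded median and bounded moments of every order. Taylor's formula at a nearest point of $E$ is exact for the polynomial $F$, and gives
$$F(x)-\operatorname{med}F(X)\le C\|U\|\big(1+\operatorname{dist}(x,E)\big)^h.$$
The same argument applies to $-F$. Since $\mathbf EF(X)=0$, (17) follows.

Finally, (1) gives $\kappa_k=\mathbf E[A_{k-1}(X)\otimes X]$. By (17) and duality, $\|\mathbf E[A_{k-1}(X)X(a)]\|^2\le C\Sigma_{a,a}$. Summing over $a$ gives $\|\kappa_k\|^2\le Cp$. □

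### (B) Gram matrices.

We will use the following form of Chernoff's bound. If the $V_j\in[0,\theta]$ are independent, then
$$P\Big(\sum_jV_j>2\sum_j\mathbf EV_j+\theta t\Big)\le e^{-t}.\tag{18}$$

**LEMMA A.2.** *Let $\zeta_1,\dots,\zeta_n$, $n\ge2$, be i.i.d. vectors with $\|\zeta_1\|\le C_0$. Suppose that $\|u'\zeta_1\|_{L^r}^2\le\lambda\|u\|^2$ for some $r>2$ and all $u$. Let $H$ be their Gram matrix with the diagonal set to zero. Then, for every $\theta>0$,*
$$\mathbf E\|H\|_{\rm op}\le C(r,C_0)\Big(\sqrt{n\lambda}+n\lambda+\theta\sqrt{\log n}+nP(|\zeta_1'\zeta_2|>\theta)^{1/2}\Big).$$

**PROOF.** Let $Z$ have rows $\zeta_i$, and let $\tilde\zeta_1,\dots,\tilde\zeta_{2n}$ be further independent copies. Let $\tilde H$ have columns $z_j=Z\tilde\zeta_j\in\mathbb R^n$.

If $J$ is a uniformly random subset of $\{1,\dots,n\}$, then $H$ is four times the average of its restrictions to $J\times J^c$. Each restriction has the law of a submatrix of $\tilde H$. Hence $\mathbf E\|H\|_{\rm op}\le4\mathbf E\|\tilde H\|_{\rm op}$.

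Condition on $Z$ and put $L=\sqrt\lambda\|Z\|_{\rm op}$, which we may assume positive. Then $\|u'z_j\|_{L^r}\le L\|u\|$, so $Q=\mathbf Ez_jz_j'/L^2\preceq\mathrm{Id}$. Define
$$\hat z_j=e_jz_j/L+(\mathrm{Id}-Q)^{1/2}\vartheta_j,$$
where the $e_j$ and the entries of the $\vartheta_j$ are independent random signs. These vectors are centered and isotropic, their marginals are bounded in $L^r$, and $\|\hat z_j\|\le\|z_j\|/L+\sqrt n$.

Apply (T) to the matrix $\hat Z$ with rows $\hat z_j$. By Cauchy–Schwarz, the exceptional event contributes at most $(\mathbf E\|\hat Z\|_F^2/n)^{1/2}=\sqrt{2n}$ to $\mathbf E\|\hat Z\|_{\rm op}$. Jensen's inequality in the $\vartheta_j$ gives $\mathbf E\|\tilde H\|_{\rm op}\le L\,\mathbf E\|\hat Z\|_{\rm op}$. Removing the conditioning, we obtain
$$\mathbf E\|H\|_{\rm op}\le C\sqrt{n\lambda}\,\mathbf E\|Z\|_{\rm op}+C\,\mathbf E\max_j\|z_j\|.$$

Split the terms of $\|z_j\|^2=\sum_i(\zeta_i'\tilde\zeta_j)^2$ at the level $\theta^2$. For the small terms, use (18) conditionally on $\tilde\zeta_j$, with a union bound over $j$. Bound the large terms by their total expectation. This gives
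$$\mathbf E\max_j\|z_j\|^2\le2n\lambda+C\theta^2\log n+Cn^2P(|\zeta_1'\zeta_2|>\theta).$$
Finally, $\mathbf E\|Z\|_{\rm op}\le(C_0^2+\mathbf E\|H\|_{\rm op})^{1/2}$. Solving the resulting quadratic inequality proves the lemma. □

**LEMMA A.3.** *Assume* (a)–(c), *and let $\ell$ be as in Theorem 2.2. Then:*

(i) *$\max_i|\psi_i|$ and $\max_{i\ne j}|S_{i,j}|$ are $o_P(1)$, and $\max_i\sum_{j\ne i}|S_{i,j}|^{2q}=O_P(1)$.*

(ii) *$\|\Xi_h\|_{\rm op}^2=O_P(p^{q-h})$ for $0\le h\le q$.*

(iii) *$\Xi_h\Xi_h'=\tau^h\mathrm{Id}+o_P(1)$ for $\ell<h\le m$.*

(iv) *$\Psi^{\ell+1-h}\Xi_h=o_P(1)$ for $0\le h\le\ell$.*

**PROOF.** By Lemma A.1, with probability tending to $1$, all the $G_i$ occur and $\max_{i\ne j}|S_{i,j}|\le p^{-\delta}$. This gives the first two claims in (i). Given the $i$th observation, on $G_i$, the variables $|S_{i,j}|^{2q}1_{|S_{i,j}|\le p^{-\delta}}$, $j\ne i$, are independent. Their total mean is at most $Cnp^{-q}\le C$. The third claim follows from (18) with $t=2q\log p$ and a union bound.

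Statement (ii) is trivial for $h=0$. For $h\ge1$, (2) and (5) give $\|\xi_h(X)-\phi_h(X)\|\le Cp^{-1/2}$ on $G$. Hence
$$\langle\xi_h(X_i),\xi_h(X_j)\rangle=S_{i,j}^h+O(p^{-1/2})\qquad\text{on }G_i\cap G_j.$$
In particular, the diagonal of $\Xi_h\Xi_h'$ is $\tau^h\mathrm{Id}+o_P(1)$. Apply Lemma A.2 to $\xi_h(X)1_G$, with
$$r=\frac s{q+1/2}>2,\qquad\lambda=Cp^{-\min(h,q+1/2)},\qquad\theta=p^{-\delta}+Cp^{-1/2}.$$
Its hypotheses hold by Lemma A.1(iv), and the last two terms of its bound tend to $0$ by Lemma A.1(iii). For $h\le q$ we have $n\lambda\le Cp^{q-h}$, and for $h>\ell$ we have $n\lambda\to0$. This proves (ii) and (iii).

For (iv) with $h=0$, Lemma A.1(ii) gives
$$\mathbf E\sum_i\psi_i^{2\ell+2}1_{G_i}\le Cnp^{-\ell-1}+o(1)\to0.$$
For $1\le h\le\ell$, put $a=\ell+1-h$ and $\zeta=\psi^a\xi_h(X)1_G$. Take $r>2$ close to $2$, and define $t$ by $1/t=1/r-h/s>0$. Hölder's inequality and Lemma A.1(ii) and (iv) give
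$$\|\langle U,\zeta\rangle\|_{L^r}^2\le\|\psi^a1_G\|_{L^t}^2\,\|\langle U,\xi_h(X)\rangle1_G\|_{L^{s/h}}^2\le C\big(p^{-\ell-1}+p^{-h-2q/t}\big)\|U\|^2.$$
At $r=2$ we have $h+2q/t=q+h(1-2q/s)>q$, and this inequality persists for $r$ close to $2$. Lemma A.2 therefore applies with $n\lambda\to0$ and the same $\theta$. Since $\sup\|\zeta\|\to0$, the diagonal of the Gram matrix tends to $0$ as well. □

## REFERENCES

[1] Adamczak, R. and Wolff, P. (2015). Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. *Probab. Theory Related Fields* **162**.

[2] Avram, F. and Taqqu, M. S. (1987). Noncentral limit theorems and Appell polynomials. *Ann. Probab.* **15**.

[3] Bai, Z. and Zhou, W. (2008). Large sample covariance matrices without independence structures in columns. *Statist. Sinica* **18**.

[4] Balasubramanian, K. and Kasiviswanathan, S. (2026). A dimension-free bound on the Poincaré constant of isotropic log-concave measures. arXiv:2610.07728.

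[5] Bryson, J., Vershynin, R. and Zhao, H. (2021). Marchenko–Pastur law with relaxed independence conditions. *Random Matrices Theory Appl.* **10**.

[6] Cheng, F. and Mikulincer, D. (2026). Marchenko–Pastur law for tensor powers of exchangeable unconditional vectors. arXiv:2607.21759.

[7] Cheng, X. and Singer, A. (2013). The spectrum of random inner-product kernel matrices. *Random Matrices Theory Appl.* **2**.

[8] Do, Y. and Vu, V. (2013). The spectrum of random kernel matrices: universality results for rough and varying kernels. *Random Matrices Theory Appl.* **2**.

[9] Donhauser, K., Wu, M. and Yang, F. (2021). How rotational invariance of common kernels prevents generalization in high dimensions. *Proc. ICML*.

[10] Dubova, S., Lu, Y. M., McKenna, B. and Yau, H.-T. (2023). Universality for the global spectrum of random inner-product kernel matrices in the polynomial regime. Preprint.

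[11] El Karoui, N. (2010). The spectrum of kernel random matrices. *Ann. Statist.* **38** 1–50.

[12] Ghorbani, B., Mei, S., Misiakiewicz, T. and Montanari, A. (2021). Linearized two-layers neural networks in high dimension. *Ann. Statist.* **49**.

[13] Kaushik, C., Romberg, J. and Muthukumar, V. (2025). A general technique for approximating high-dimensional empirical kernel matrices. arXiv:2511.03892.

[14] Klartag, B. (2023). Logarithmic bounds for isoperimetry and slices of convex sets. *Ars Inveniendi Analytica*.

[15] Liang, T., Rakhlin, A. and Zhai, X. (2020). On the multiple descent of minimum-norm interpolants and restricted lower isometry of kernels. *Proc. COLT*.

[16] Mei, S., Misiakiewicz, T. and Montanari, A. (2022). Generalization error of random feature and kernel methods: hypercontractivity and kernel matrix concentration. *Appl. Comput. Harmon. Anal.* **59**.

[17] Misiakiewicz, T. (2022). Spectrum of inner-product kernel matrices in the polynomial regime and multiple descent phenomenon in kernel ridge regression. arXiv:2204.10425.

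[18] Pandit, P., Wang, Z. and Zhu, Y. (2025). Universality of kernel random matrices and kernel regression in the quadratic regime. *J. Mach. Learn. Res.* **26**.

[19] Rizzi, L., Wortsman Zurich, A. and Loureiro, B. (2026). Learning between the peaks: sharp asymptotics for kernel ridge regression under power-law anisotropy. arXiv:2608.28564.

[20] Tikhomirov, K. (2018). Sample covariance matrices of heavy-tailed distributions. *Int. Math. Res. Not.* arXiv:1606.03557.

[21] Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing*. Cambridge Univ. Press. arXiv:1011.3027.

[22] Yaskov, P. (2023). Marchenko–Pastur law for a random tensor model. *Electron. Commun. Probab.* **28**.
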